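# Every functor between measurable categories is polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yetter proved that bounded invertible linear functors between categories of measurable fields of Hilbert spaces are pullbacks. He conjectured that all norm-continuous linear functors are direct integrals against kernels. Over a standard Borel source we classify all functors between these categories, assuming no invertibility, additivity, continuity or compatibility with adjoints. Each is a finite sum of symmetrized multiple direct integrals. In particular, Yetter's conjecture holds without its continuity hypothesis. We also classify all equivalences over measurable spaces with measurable points, and all multiplicative maps from $B(\ell^2)$ to the operators on a separable Hilbert space.

## 1. Introduction

For a measurable space $X$, let $\mathcal H^X$ be Yetter's category $\mathbf{Meas}(X)$. Its objects are measurable fields of separable Hilbert spaces on $X$. Its arrows are uniformly bounded measurable fields of operators, with the supremum norm. No measure on $X$ is fixed, and nothing is identified almost everywhere. Write $\mathbf 1$ and $U$ for the constant fields $\mathbb C$ and $\ell^2$, and put $M_X=\operatorname{End}(U)$.

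### Previous results

Yetter [Y, §3] proved that a bounded additive isomorphism $\mathcal H^X\to\mathcal H^Y$ with bounded inverse is naturally isomorphic to pullback along a measurable isomorphism. Complex linearity is implicit there. He also introduced the *matrix functors*
$$H\longmapsto\Big(\int_X^\oplus H_x\otimes K_{x,y}\,d\mu_y(x)\Big)_{y\in Y},\tag{1}$$
and called a functor *measurable* if it is isomorphic to one of these. In [Y, §5] he conjectured that the measurable functors are exactly the linear functors that are norm continuous on hom-sets; see also [Mor].

Baez, Baratin, Freidel and Wise [BBFW] developed the theory of measurable functors and their natural transformations. They proved that a weakly invertible measurable functor is a pullback along a unique measurable isomorphism (Corollary 45 of the arXiv version). There the form (1) is a hypothesis. Rieffel's Eilenberg–Watts theorem [R] derives a kernel from intrinsic properties. It concerns module categories of von Neumann algebras and assumes that the functor is linear, adjoint-preserving and normal.

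For nonlinear maps of C*-algebras, expansions into homogeneous polynomials are known under complete positivity, or under positive definiteness and analyticity [AC, Ar, BN]. Molnár [Mol] described the adjoint-preserving multiplicative maps of $B(\ell^2)$ that are uniformly continuous on commutative C*-subalgebras. The unitary representations of the *group* $U(\ell^2)$ on separable spaces are classified by the Kirillov–Olshanski theorem [K, O] together with Tsankov's automatic continuity theorem [T].

### New results

Let $p,q\ge0$, $n=p+q$ and $G=S_p\times S_q\subset S_n$. The group $G$ acts on $n$-tuples of any kind by $(gx)_k=x_{g^{-1}k}$. A **$(p,q)$-kernel** $(K,\mu)$ from $X$ to $Y$ consists of:

* $G$-invariant measures $\mu_y$ on $X^n$ of mass at most $1$, with $y\mapsto\mu_y(A)$ measurable for every measurable $A$;
* a measurable field $K$ on $X^n\times Y$, with an action of $G$ by measurable fields of unitaries $K_{x,y}\to K_{gx,y}$.

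For countably generated $X$, a kernel defines a functor $\mathcal H^X\to\mathcal H^Y$ by
$$\Phi_{K,\mu}(H)_y=\left(\int_{X^n}^\oplus H_{x_1}\otimes\cdots\otimes H_{x_p}\otimes\overline{H_{x_{p+1}}}\otimes\cdots\otimes\overline{H_{x_n}}\otimes K_{x,y}\;d\mu_y(x)\right)^{G}.\tag{2}$$
Here $G$ permutes the first $n$ tensor factors and acts on $K$, and it acts on sections by $(g\zeta)(x)=g\cdot\zeta(g^{-1}x)$. An arrow $a$ acts by $a_{x_1}\otimes\cdots\otimes\overline{a_{x_n}}\otimes1$. Type $(0,0)$ gives the constant functors, and type $(1,0)$ gives (1).

The field $V_{K,\mu}=\big(\int^\oplus K_{x,y}\,d\mu_y(x)\big)_y$ carries a unitary action of $G$ and the projections $E(A)$ of multiplication by $1_A$, for measurable $A\subset X^n$. An **intertwiner** of kernels is an arrow $V_{K,\mu}\to V_{K',\mu'}$ of $\mathcal H^Y$ that commutes with $G$ and with every $E(A)$.

**Theorem A.** *Let $X$ be standard Borel, let $Y$ be any measurable space, and let $F:\mathcal H^X\to\mathcal H^Y$ be any functor of the underlying categories. Put $d=\lfloor\log_2\max(1,\|F(2\cdot1_U)\|)\rfloor$.*

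1. *There are $(p,q)$-kernels and a natural isomorphism*
$$F\cong\bigoplus_{p+q\le d}\Phi_{K^{p,q},\mu^{p,q}}.$$
2. *Natural transformations between two such finite sums correspond bijectively to families of intertwiners, one for each $(p,q)$. In particular, $F$ determines its kernels up to invertible intertwiners.*
3. *If $F$ is uniformly bounded on all contractions, the isomorphism in (1) and its inverse have uniformly bounded components. If $F$ preserves adjoints, the isomorphism can be chosen unitary.*

The linear case needs a weaker hypothesis on $X$.

**Theorem B (Yetter's conjecture).** *Let $X$ be countably generated and $Y$ arbitrary. Every $\mathbb C$-linear functor $\mathcal H^X\to\mathcal H^Y$ is naturally isomorphic to a matrix functor. Every additive functor is isomorphic to the direct sum of a functor (2) of type $(1,0)$ and one of type $(0,1)$. Parts 2 and 3 of Theorem A hold for these functors.*

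The next theorem removes all analytic and algebraic hypotheses from Yetter's theorem on invertible functors. For measurable $B\subset Y$, let $J_B$ be the autoequivalence of $\mathcal H^Y$ that replaces the fibres and operators over $B$ by their complex conjugates.

**Theorem C.** *Let $X$ and $Y$ be measurable spaces whose points are measurable. Every equivalence of categories $F:\mathcal H^X\to\mathcal H^Y$ is naturally isomorphic to $J_B\circ f^*$, for a unique bimeasurable bijection $f:Y\to X$ and a unique measurable $B\subset Y$.*

The key to these results is part 1 of the following theorem. A *continuous polynomial of degree at most $d$* between normed spaces is a map $a\mapsto\sum_{m=0}^d B_m(a,\dots,a)$ with each $B_m$ bounded and real $m$-linear. For a partition $\lambda$ of $p$, let $[\lambda]$ be the corresponding irreducible representation of $S_p$, and let $\mathbb S_\lambda(H)=(H^{\otimes p}\otimes[\lambda])^{S_p}$.

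**Theorem D.** *Let $M$ be a properly infinite von Neumann algebra, or $M_X$ for any measurable space $X$. Let $\rho$ be a map from $M$ to a C\*-algebra with $\rho(ab)=\rho(a)\rho(b)$ for all $a,b$. Put $d=\lfloor\log_2\max(1,\|\rho(2\cdot 1)\|)\rfloor$.*

1. *The map $\rho$ is a continuous polynomial of degree at most $d$.*
2. *If $\rho:B(\ell^2)\to B(\mathcal K)$ with $\mathcal K$ separable, then $\rho$ is similar to*
$$a\longmapsto 0\oplus\bigoplus_{|\lambda|+|\nu|\le d}\mathbb S_\lambda(a)\otimes\mathbb S_\nu(\bar a)\otimes1_{N_{\lambda,\nu}}$$
*for Hilbert spaces $N_{\lambda,\nu}$ of uniquely determined dimensions.*

To my knowledge, the conjecture was open and these classifications are new. Part 2 of Theorem A extends the description of natural transformations of matrix functors in [BBFW].

The central step is a use of Bessel's inequality that forces high-order finite differences to vanish (§3). The other steps adapt classical ideas: the gliding hump of automatic continuity theory [J], polarization of polynomial functors [Mac], automatic normality of separable representations [FF], unitarization by averaging (Sz.-Nagy, Day, Dixmier), and Doob's martingale construction of jointly measurable densities.

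## 2. Preliminaries

Inner products are linear in the first variable, and $\mathbb N=\{1,2,\dots\}$. We use the following standard facts [D, Part II, Chs. 1–2], whose proofs need no measure on the base.

* Call a countable family of sections *generating* if it is total in every fibre and has measurable pairwise inner products. Such a family determines a unique measurable structure. Measurability of sections and operator fields can be tested against generating families. Each $\operatorname{End}(H)$ is a C*-algebra.
* Fibrewise Gram–Schmidt gives an isometry $j_H:H\to U$ for every field $H$; we take $j_U=1$. A field with one-dimensional fibres is isomorphic to $\mathbf 1$.
* The fibrewise range of an idempotent arrow is a measurable field. Thus idempotents split.

Suppose $Z$ has a countable generating algebra $\mathcal A$, and $N$ is a field on $Z\times Y$ with a generating family of bounded sections $\zeta_i$. For a measurable family of finite measures $\mu_y$, the field $\big(\int^\oplus N_{z,y}\,d\mu_y(z)\big)_y$ is generated by the sections $y\mapsto1_A\zeta_i(\cdot,y)$, $A\in\mathcal A$. Every bounded measurable section of $N$ gives a measurable section of it. This is the measurable structure used in (1) and (2).

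Regard the standard basis vectors of $\ell^2$ as arrows $e_i:\mathbf 1\to U$. The matrix entries $a_{ij}=e_i^*ae_j$ of $a\in M_X$ lie in $\operatorname{End}(\mathbf 1)=\mathcal B(X)$, the algebra of bounded measurable functions. Put $\Pi_m=\sum_{i\le m}e_ie_i^*$.

**Lemma 1.** *Let $F,F':\mathcal H^X\to\mathcal H^Y$ be functors. An arrow $\eta:F(U)\to F'(U)$ with $\eta F(b)=F'(b)\eta$ for all $b\in M_X$ extends uniquely to a natural transformation, given by*
$$\eta_H=F'(j_H^*)\,\eta\,F(j_H).\tag{3}$$
*The extension is invertible if $\eta$ is. Moreover, for $N\in\mathcal H^Y$, every unital multiplicative map $\rho:M_X\to\operatorname{End}(N)$ extends to a functor with $F(U)=N$.*

*Proof.* Naturality forces (3). For $a:H\to H'$, put $b=j_{H'}aj_H^*$. Then $j_{H'}a=bj_H$ and $j_{H'}^*b=aj_H^*$, so (3) is natural. If $\eta$ is invertible, uniqueness shows that the extension of $\eta^{-1}$ is the inverse. For the last claim, let $F(H)$ be the range of $\rho(j_Hj_H^*)$ and let $F(a)$ be the restriction of $\rho(j_{H'}aj_H^*)$. ∎

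## 3. Automatic polynomiality

*Proof of Theorem D(1).* The algebra $M$ contains isometries $s_0,s_1,\dots$ with orthogonal ranges. For every bounded sequence $(a_k)$ it contains $\sum_k s_ka_ks_k^*$, where the sum converges strongly (fibrewise in the case of $M_X$). Represent the target C*-algebra faithfully on a Hilbert space $\mathcal K$.

**Step 1: growth.** Suppose $\rho$ is unbounded on the unit ball. Choose contractions $a_k$ with
$$\|\rho(a_k)\|>k\,\|\rho(s_k^*)\|\,\|\rho(s_k)\|,$$
and put $a=\sum s_ka_ks_k^*$. Then $\rho(a_k)=\rho(s_k^*)\rho(a)\rho(s_k)$, which is a contradiction once $k\ge\|\rho(a)\|$.

So $\rho$ is bounded on the unit ball. Put $\omega=\log_2\max(1,\|\rho(2)\|)$. The identity $\rho(a)=\rho(2)^k\rho(2^{-k}a)$ gives a constant $C$ with
$$\|\rho(a)\|\le C\max(1,\|a\|)^\omega\qquad(a\in M).\tag{4}$$

**Step 2: finite differences.** Let $n=d+1$, so that $n>\omega$. Fix $a,b_1,\dots,b_n\in M$. We show that
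$$D=2^{-n}\sum_{\sigma\in\{\pm1\}^n}\sigma_1\cdots\sigma_n\,\rho\Big(a+\sum_k\sigma_kb_k\Big)$$
is zero.

Given $N$, relabel $nN$ of the isometries other than $s_0$ as $s_{k,l}$, with $1\le k\le n$ and $1\le l\le N$. For $\varepsilon\in\{\pm1\}^{n\times N}$ and $\mathbf l\in\{1,\dots,N\}^n$, put
$$v_\varepsilon=s_0a+\sum_{k,l}\varepsilon_{k,l}\,s_{k,l}b_k,\qquad w_{\mathbf l}=s_0^*+\sum_ks_{k,l_k}^*.$$
Then
$$v_\varepsilon^*v_\varepsilon=a^*a+N\sum_kb_k^*b_k,\qquad w_{\mathbf l}w_{\mathbf l}^*=n+1,\qquad w_{\mathbf l}v_\varepsilon=a+\sum_k\varepsilon_{k,l_k}b_k.$$

Let $\mathbb E$ denote the average over $\varepsilon$. The $N^n$ functions $\psi_{\mathbf l}(\varepsilon)=\prod_k\varepsilon_{k,l_k}$ are orthonormal. For $\xi\in\mathcal K$, put
$$\xi_{\mathbf l}=\mathbb E\big[\psi_{\mathbf l}(\varepsilon)\,\rho(v_\varepsilon)\xi\big].$$
Multiplicativity gives $\rho(w_{\mathbf l})\xi_{\mathbf l}=D\xi$ for every $\mathbf l$. By (4) and Bessel's inequality for $\mathcal K$-valued functions,
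$$N^n\|D\xi\|^2\le C^2(n+1)^\omega\sum_{\mathbf l}\|\xi_{\mathbf l}\|^2\le C^2(n+1)^\omega\,\mathbb E\|\rho(v_\varepsilon)\xi\|^2=O(N^\omega).$$
Letting $N\to\infty$ gives $D\xi=0$.

Write $\Delta_hf(a)=f(a+h)-f(a)$. Then $2^nD=\Delta_{2b_1}\cdots\Delta_{2b_n}\rho\,(a-\sum_k b_k)$. Hence all $(d+1)$-fold differences of $\rho$ vanish.

**Step 3: Fréchet's argument.** Suppose $f$ is bounded on balls and its $(m+1)$-fold differences vanish. Then
$$B(h_1,\dots,h_m)=\Delta_{h_1}\cdots\Delta_{h_m}f(a)$$
is independent of $a$ and symmetric. It is additive in each variable, because $\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'}$. It is also bounded on balls, so it is a bounded real multilinear map. The map $f(a)-B(a,\dots,a)/m!$ is bounded on balls and has vanishing $m$-fold differences. Induction on $m$ finishes the proof. ∎

For any functor $F$ and any $a:H\to H'$ we have $F(a)=F(j_{H'}^*)F(j_{H'}aj_H^*)F(j_H)$. This gives the following.

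**Corollary 2.** *For arbitrary $X$ and $Y$, every functor $F:\mathcal H^X\to\mathcal H^Y$ is a continuous polynomial of degree at most $d$ on every hom-set, with $d$ as in Theorem A.*

## 4. Polarization

In this section and the next, $X$ and $Y$ are arbitrary. We adapt [Mac, Ch. I, App. A] to polynomials in complex variables and their conjugates.

Suppose $R(z)=\sum_m m(z)R_m$ is an algebra-valued polynomial on $\mathbb C^n$, where $m$ runs over monomials in $z,\bar z$. Suppose also that $R$ is unital and multiplicative for the coordinatewise product. Comparing coefficients in $R(zw)=R(z)R(w)$ shows that the $R_m$ are mutually annihilating idempotents with sum $1$.

Apply this to $z\mapsto F(z1_H)$. The resulting idempotents are natural in $H$, so
$$F\cong\bigoplus_{p+q\le d}F^{p,q},\qquad F^{p,q}(za)=z^p\bar z^qF^{p,q}(a).\tag{5}$$
The functor $F^{0,0}$ takes the same value on any two parallel arrows. The arrows $H\to0$ therefore make it isomorphic to a constant functor, which has the form (2).

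**For the rest of this section, assume $F=F^{p,q}$ with $n=p+q\ge1$.** Put
$$\chi(z)=z_1\cdots z_p\,\bar z_{p+1}\cdots\bar z_n.$$
For fields $\mathbf H=(H_1,\dots,H_n)$, let $D_z=\bigoplus_kz_k1_{H_k}$, and let $P$ be the coefficient of $\chi$ in $F(D_z)$. Define $L(\mathbf H)$ to be the range of $P$, and $L(a_1,\dots,a_n)$ to be the restriction of $F(a_1\oplus\cdots\oplus a_n)$. This is a functor $L:(\mathcal H^X)^n\to\mathcal H^Y$, and
$$L(z_1a_1,\dots,z_na_n)=\chi(z)L(a_1,\dots,a_n).$$
In each variable $L$ is a continuous polynomial that is real-homogeneous of degree one, so it is real-linear. Thus $L$ is complex-linear in its first $p$ variables and conjugate-linear in the others.

For $g\in G$, let $t_g$ be the arrow that moves the $k$th summand to position $g(k)$. Since $t_gD_z=D_{gz}t_g$ and $\chi(gz)=\chi(z)$, the arrow $F(t_g)$ intertwines the idempotents $P$. It restricts to $\tau_g:L(\mathbf H)\to L(g\mathbf H)$, and
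$$\tau_g\tau_h=\tau_{gh},\qquad\tau_gL(\mathbf a)=L(g\mathbf a)\tau_g.\tag{6}$$

**Lemma 3.** *There is a natural isomorphism $F(H)\cong L(H,\dots,H)^G$.*

*Proof.* Let $\nabla:H^{\oplus n}\to H$ be the sum map, so that $\nabla^*$ is the diagonal map. Define natural arrows
$$i=PF(\nabla^*):F(H)\to L(H,\dots,H),\qquad r=|G|^{-1}F(\nabla)|_{L(H,\dots,H)}.$$
The operator $F(\nabla)PF(\nabla^*)$ is the coefficient of $\chi$ in
$$F(\nabla D_z\nabla^*)=\Big(\sum z_k\Big)^p\Big(\sum\bar z_k\Big)^q\,1.$$
This coefficient is $p!\,q!=|G|$, so $ri=1$.

Let a scalar matrix $t=(t_{jk})$ act on $H^{\oplus n}$. Then $F(t)$ is a polynomial in the $t_{jk}$ and $\overline{t_{jk}}$, and $PF(t)P$ is the coefficient of $\chi(z)\chi(w)$ in $F(D_ztD_w)$. The entries of $D_ztD_w$ are $z_jt_{jk}w_k$. Hence
$$PF(t)P=\sum_{g\in G}c_g\prod_{k\le p}t_{g(k),k}\prod_{k>p}\overline{t_{g(k),k}}$$
for some operators $c_g$. Taking $t=t_g$ gives $c_g=\tau_gP$. Taking $t=\nabla^*\nabla$, the matrix of ones, gives $ir=|G|^{-1}\sum_g\tau_g$. This is the averaging idempotent onto the invariants. ∎

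## 5. Consequences of separability

The next lemma is a nonlinear version of automatic normality.

**Lemma 4.** *Let $F:\mathcal H^X\to\mathcal H^Y$ be any functor. Let measurable sets $A_m$ increase to $X$, and put $Q_m=1_{A_m}\Pi_m$. Then $F(Q_m)_y\to1$ strongly for every $y\in Y$.*

*Proof.* Put $k(x)=\min\{m:x\in A_m\}$, and fix an injection $c$ from the finite binary words into $\mathbb N$. For $t\in\{0,1\}^{\mathbb N}$, define an isometry $v_t\in M_X$ by
$$v_t(x)e_i=e_{c(t_1t_2\cdots t_{i+k(x)})}.$$
Suppose $s\ne t$ have longest common prefix of length $r$. Then $(v_s^*v_t)(x)$ is the projection onto the span of the $e_i$ with $i+k(x)\le r$. Thus $Q_mv_s^*v_t=v_s^*v_t$ for all $m\ge r$.

Let $C$ bound $F$ on the unit ball of $M_X$. Fix $\xi\in F(U)_y$ and $\epsilon>0$. There are uncountably many $t$ and $F(U)_y$ is separable, so some $s\ne t$ satisfy
$$\|F(v_s)_y\xi-F(v_t)_y\xi\|<\epsilon.$$
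Put $\xi'=F(v_s^*v_t)_y\xi$. Applying $F(v_s^*)_y$ gives $\|\xi-\xi'\|\le C\epsilon$. For large $m$ we have $F(Q_m)_y\xi'=\xi'$, and therefore $\|F(Q_m)_y\xi-\xi\|\le(C+1)C\epsilon$. ∎

Return to the functor $L$ of §4, and put
$$V=L(\mathbf 1,\dots,\mathbf 1),\qquad W=L(U,\dots,U).$$
For $\mathbf i\in\mathbb N^n$, put $\iota_{\mathbf i}=L(e_{i_1},\dots,e_{i_n})$ and $\pi_{\mathbf i}=L(e_{i_1}^*,\dots,e_{i_n}^*)$. Multilinearity gives $\pi_{\mathbf i}\iota_{\mathbf j}=\delta_{\mathbf i\mathbf j}1_V$.

**Proposition 5.** *The rule $\Theta(e_{\mathbf i}\otimes v)=\iota_{\mathbf i}v$ defines an isomorphism $\Theta:\ell^2(\mathbb N^n)\otimes V\to W$ in $\mathcal H^Y$. For $a\in M_X$, the $(\mathbf i,\mathbf j)$ entry of $\Theta^{-1}L(a,\dots,a)\Theta$ is $L(a_{i_1j_1},\dots,a_{i_nj_n})$. Also*
$$\Theta^{-1}\tau_g\Theta\,(e_{\mathbf i}\otimes v)=e_{g\mathbf i}\otimes\tau_gv.$$

*Proof.* By Corollary 2, some $C\ge1$ bounds $L$ on all tuples of contractions between the objects $\mathbf 1$ and $U$. Work in the fibre over $y$. Since $\pi_{\mathbf i}\iota_{\mathbf i}=1$, we have $C^{-1}\|v\|\le\|\iota_{\mathbf i}v\|\le C\|v\|$.

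Let $w=\sum\iota_{\mathbf i}v_{\mathbf i}$, summed over $\mathbf i\in\{1,\dots,m\}^n$. Let $u_k$ be the diagonal operator with independent random signs $\varepsilon_{k,1},\dots,\varepsilon_{k,m}$, followed by ones. The operator $L(\mathbf u)$ is an involution of norm at most $C$, so
$$C^{-1}\|w\|\le\|L(\mathbf u)w\|\le C\|w\|.$$
Since $L(\mathbf u)\iota_{\mathbf i}=\big(\prod_k\varepsilon_{k,i_k}\big)\iota_{\mathbf i}$, we have $\mathbb E\|L(\mathbf u)w\|^2=\sum\|\iota_{\mathbf i}v_{\mathbf i}\|^2$. Therefore
$$C^{-4}\sum\|v_{\mathbf i}\|^2\le\|w\|^2\le C^4\sum\|v_{\mathbf i}\|^2.$$
So $\Theta_y$ is bounded above and below, uniformly in $y$.

Apply Lemma 4, with $A_m=X$, to each functor $H\mapsto L(U,\dots,H,\dots,U)$. Multiplying the $n$ resulting bounded, strongly convergent sequences gives
$$\sum_{\mathbf i\in\{1,\dots,m\}^n}\iota_{\mathbf i}\pi_{\mathbf i}=L(\Pi_m,\dots,\Pi_m)\longrightarrow1$$
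strongly in each fibre. Thus $\Theta_y$ has dense range and is invertible.

The field $\Theta$ is measurable because the $\iota_{\mathbf i}$ are. Its inverse is measurable because its coordinates are the $\pi_{\mathbf i}$. The matrix entries in question are $\pi_{\mathbf i}L(a,\dots,a)\iota_{\mathbf j}$, which gives the first formula. The second follows from (6). ∎

## 6. Construction of the kernel

**Lemma 6.** *Let $(T_m)$ be a bounded sequence in $\operatorname{End}(V)$, for a field $V$ on $Y$. There is $T\in\operatorname{End}(V)$ such that each $T_y$ is the weak limit of a subsequence of $(T_{m,y})_m$.*

*Proof.* Choose generating sections $\zeta_i$ of norm at most $1$. The coefficients $\langle T_m\zeta_i,\zeta_j\rangle$ define measurable maps $\varphi_m$ from $Y$ to a compact metric space, namely a countable product of closed discs. For each $r$, fix an ordered finite Borel cover of this space by sets of diameter at most $2^{-r}$.

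Recursively, let $B_r(y)$ be the first member of the $r$th cover such that $\varphi_m(y)\in B_1(y)\cap\dots\cap B_r(y)$ for infinitely many $m$. Let $m_r(y)$ be the least such $m$ exceeding $m_{r-1}(y)$, with $m_0=0$. These choices involve only countably many measurable conditions, so they are measurable in $y$. The sequence $\varphi_{m_r(y)}(y)$ is Cauchy. Hence $T_{m_r(y),y}$ converges weakly, and the limit has measurable coefficients. ∎

**Proposition 7.** *Suppose that $X$ is standard Borel, or that $n=1$ and $X$ is countably generated. There are a $(p,q)$-kernel $(K,\mu)$ and an isomorphism $R:V\to V_{K,\mu}$ with the following properties. It carries $\tau_g$ to the action of $g$. For $f_k\in\mathcal B(X)$, it carries $L(f_1,\dots,f_n)$ to multiplication by*
$$f_1(x_1)\cdots f_p(x_p)\,\overline{f_{p+1}(x_{p+1})}\cdots\overline{f_n(x_n)}.$$

*Proof.* **Step 1: countable additivity.** For measurable $A\subset X$, put $E_k(A)=L(1,\dots,1_A,\dots,1)\in\operatorname{End}(V)$, with $1_A$ in position $k$. These are commuting idempotents, finitely additive in $A$, and
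$$E_k(X)=1,\qquad E_k(A\cap B)=E_k(A)E_k(B),\qquad\tau_gE_k(A)\tau_g^{-1}=E_{g(k)}(A).$$
Let $A_m\uparrow X$. Apply Lemma 4 to $H\mapsto L(\mathbf 1,\dots,H,\dots,\mathbf 1)$, and use $1_{A_m}=e_1^*Q_me_1$. This shows that $E_k(A_m)\to1$ strongly in each fibre. So $E_k$ is strongly countably additive in each fibre.

**Step 2: unitarization.** Choose successively finer finite partitions $\mathcal P_m$ of $X$ that together generate its σ-algebra. Let $\Gamma_m$ consist of the operators $L(f_1,\dots,f_n)\tau_g$, where $g\in G$ and each $f_k$ is $\pm1$-valued and constant on the cells of $\mathcal P_m$. By (6), the $\Gamma_m$ form an increasing sequence of finite groups. Their elements have a common norm bound $C$. Put
$$T_m=|\Gamma_m|^{-1}\sum_{\gamma\in\Gamma_m}\gamma^*\gamma.$$
Then $C^{-2}\le T_m\le C^2$, and $\gamma^*T_m\gamma=T_m$ for $\gamma\in\Gamma_l$ with $l\le m$.

Lemma 6 gives $T\in\operatorname{End}(V)$ with the same bounds and with $\gamma^*T\gamma=T$ for all $\gamma\in\bigcup_l\Gamma_l$. After conjugating our operators on $V$ by $T^{1/2}$, we may assume that every such $\gamma$ is unitary.

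In particular, each $\tau_g$ is unitary. If $A$ is a union of cells of some $\mathcal P_m$, the involution $1-2E_k(A)$ is unitary, so $E_k(A)$ is self-adjoint. By Step 1 and the monotone class theorem, every $E_k(A)$ is self-adjoint.

**Step 3: the joint spectral measure.** Finitely many commuting projection-valued measures on standard Borel spaces have a joint projection-valued measure on the product. Indeed, after embedding the spaces as Borel subsets of $[0,1]$, this is the spectral theorem for commuting self-adjoint operators. This is the only use of standardness, and it is unnecessary when $n=1$.

We obtain projection-valued measures $E_y$ on $X^n$ with
$$E_y(A_1\times\dots\times A_n)=\prod_kE_k(A_k)_y.$$
By the π–λ theorem, $y\mapsto E_y(A)$ is measurable and $\tau_gE(A)\tau_g^{-1}=E(gA)$, for every measurable $A\subset X^n$.

**Step 4: equivariant densities.** Take a generating family of $V$ of norm at most $1$ and add its translates under $G$. This gives a generating family $(\xi_i)_{i\in\Lambda}$, indexed by a countable $G$-set, with $\tau_g\xi_i=\xi_{gi}$. Choose $G$-invariant weights $c_i>0$ with sum $1$, and put
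$$\nu_{ij,y}(A)=\langle E_y(A)\xi_i(y),\xi_j(y)\rangle,\qquad\mu_y=\sum_ic_i\nu_{ii,y}.$$
The measures $\mu_y$ depend measurably on $y$ and have mass at most $1$, and $\nu_{ij,y}\ll\mu_y$. They are $G$-invariant because $\nu_{gi,gj,y}(gA)=\nu_{ij,y}(A)$.

Let $[x]_m$ be the cell of the product partition $\mathcal P_m^{\,n}$ containing $x\in X^n$. With $0/0=0$, define
$$h^m_{ij}(x,y)=\frac{\nu_{ij,y}([x]_m)}{\mu_y([x]_m)}.$$
These functions are jointly measurable. At every point they form a positive semidefinite matrix, and
$$h^m_{ii}\le c_i^{-1},\qquad h^m_{gi,gj}(gx,y)=h^m_{ij}(x,y).$$
The set $\Omega\subset X^n\times Y$ where all the sequences $(h^m_{ij})_m$ converge is measurable and $G$-invariant. Put $h_{ij}=\lim_mh^m_{ij}$ on $\Omega$, and $h_{ij}=0$ elsewhere. Then $h$ has all the properties just listed. By the martingale convergence theorem, $h_{ij}(\cdot,y)$ is a version of $d\nu_{ij,y}/d\mu_y$ for **every** $y$.

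**Step 5: the field.** Let $K_{x,y}$ be the Hilbert space generated by vectors $\kappa_i(x,y)$ with $\langle\kappa_i,\kappa_j\rangle=h_{ij}(x,y)$. The bounded sections $\kappa_i$ make $K$ a measurable field. The maps $\kappa_i(x,y)\mapsto\kappa_{gi}(gx,y)$ define a measurable unitary action of $G$. So $(K,\mu)$ is a $(p,q)$-kernel.

Since
$$\langle E_y(A)\xi_i(y),E_y(B)\xi_j(y)\rangle=\int_{A\cap B}h_{ij}(x,y)\,d\mu_y(x),$$
the rule $E_y(A)\xi_i(y)\mapsto1_A\kappa_i(\cdot,y)$ preserves inner products between total sets. It extends to a unitary $V_y\to(V_{K,\mu})_y$. This field of unitaries is measurable, because it carries the generating sections $\xi_i$ to measurable sections. It intertwines the actions of $G$ and the projections $E(A)$.

Let $R$ be its composite with the similarity $T^{1/2}$ of Step 2. The formula for $L(f_1,\dots,f_n)$ now holds for indicator functions. It extends to simple functions by linearity or conjugate-linearity in each variable, and to bounded measurable functions by norm continuity. ∎

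## 7. Proofs of the classification theorems

We use the basis $e_{\mathbf i}=e_{i_1}\otimes\dots\otimes\overline{e_{i_n}}$ to identify
$$\Phi_{K,\mu}(U)=\big(\ell^2(\mathbb N^n)\otimes V_{K,\mu}\big)^G,\qquad g(e_{\mathbf i}\otimes v)=e_{g\mathbf i}\otimes gv.\tag{7}$$
An element $a\in M_X$ acts on $\ell^2(\mathbb N^n)\otimes V_{K,\mu}$, commuting with $G$. The $(\mathbf i,\mathbf j)$ entry of this action is multiplication by $\prod_{k\le p}a_{i_kj_k}(x_k)\prod_{k>p}\overline{a_{i_kj_k}(x_k)}$.

### Proof of Theorem A

**Part 1.** By (5) we may assume $F=F^{p,q}$ with $n\ge1$. By Propositions 5 and 7, the isomorphism
$$(1\otimes R)\Theta^{-1}:W\to\ell^2(\mathbb N^n)\otimes V_{K,\mu}$$
intertwines the actions of both $M_X$ and $G$. Restrict it to the invariants and apply Lemma 3. This gives an $M_X$-equivariant isomorphism $F(U)\cong\Phi_{K,\mu}(U)$, which extends to a natural isomorphism by Lemma 1.

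**Part 2.** A natural transformation between different types $(p,q)$ is zero, by naturality with respect to scalar arrows. For type $(0,0)$ the claim is immediate from Lemma 1. So let $\Phi=\Phi_{K,\mu}$ and $\Phi'=\Phi_{K',\mu'}$ have the same type, with $n\ge1$. An intertwiner $\theta$ gives the $M_X$-equivariant arrow $1\otimes\theta$ in (7), and hence a natural transformation. We show that this assignment is bijective.

Put $\mathbf n=(1,2,\dots,n)$, and define
$$\beta:V_{K,\mu}\to\Phi(U),\qquad\beta v=\sum_{g\in G}g(e_{\mathbf n}\otimes v).$$
Define $\beta'$ likewise. Then $\beta^*\beta=|G|$ and $(1\otimes\theta)\beta=\beta'\theta$, which proves injectivity.

Write $\operatorname{diag}(f_1,\dots,f_n)\in M_X$ for the diagonal operator whose remaining entries are zero. For scalars, $\operatorname{diag}(z_1,\dots,z_n)$ multiplies $e_{\mathbf i}$ by a monomial or by zero, and this factor is $\chi(z)$ exactly when $\mathbf i\in G\mathbf n$. Hence, in each fibre,
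$$\operatorname{ran}\beta=\{w:\Phi(\operatorname{diag}(z))w=\chi(z)w\text{ for all }z\in\mathbb C^n\}.\tag{8}$$
Let $u_g$ be the unitary with $u_ge_k=e_{g(k)}$ for $k\le n$ that fixes the other basis vectors. It sends $e_{\mathbf n}$ to $e_{g^{-1}\mathbf n}$. Since $M_X$ commutes with $G$,
$$\Phi(u_g)\beta=\beta g,\qquad\Phi(\operatorname{diag}(1_{A_1},\dots,1_{A_n}))\beta=\beta E(A_1\times\dots\times A_n).\tag{9}$$

Now let $\eta:\Phi\Rightarrow\Phi'$ be natural. By (8), $\eta_U\beta=\beta'\theta$ for the arrow $\theta=|G|^{-1}\beta'^*\eta_U\beta$. By (9) and the π–λ theorem, $\theta$ is an intertwiner.

The arrows $\eta_U$ and $1\otimes\theta$ agree on all vectors $\Phi(a)\beta v$. For $a=\sum_{k\le n}e_{i_k}e_k^*$, such a vector is $\sum_gg(e_{\mathbf i}\otimes v)$. These vectors are total in each fibre of (7). So $\eta_U=1\otimes\theta$, and Lemma 1 gives surjectivity.

**Part 3.** The functors (2) send contractions to contractions and preserve adjoints. The claim about uniform bounds therefore follows from (3), applied to the isomorphism and its inverse. If $F$ preserves adjoints and $\eta$ is the natural isomorphism, then $\eta^*$ is natural too. Hence $\eta(\eta^*\eta)^{-1/2}$ is a unitary natural isomorphism. ∎

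### Proof of Theorem B

If $F$ is additive, then $F(2\cdot1_H)=2\cdot1_{F(H)}$, so only the terms with $p+q=1$ survive in (5). If $F$ is linear, then also $F(i1_H)=i1_{F(H)}$, which removes the term $(0,1)$. Proposition 7 applies with $n=1$, and the rest of the proof of Theorem A is unchanged. ∎

Conversely, measurable functors are linear and norm continuous on hom-sets. So the two classes in Yetter's conjecture coincide, and both equal the class of all linear functors.

### Proof of Theorem C

An equivalence between additive categories preserves biproducts, and is therefore additive.

By Lemma 1, the ring of natural endomorphisms of the identity of $\mathcal H^X$ is the centre of $M_X$. An element commuting with all $e_ie_j^*$ is a scalar function, so this centre is $\mathcal B(X)$. Thus $F$ induces a ring isomorphism $\varphi:\mathcal B(X)\to\mathcal B(Y)$ with
$$F(h1_H)=\varphi(h)1_{F(H)}.$$

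The idempotents of these rings are the indicators of measurable sets, and the minimal nonzero ones are the indicators of points. So there is a bijection $f:Y\to X$ with $\varphi(1_A)=1_{f^{-1}(A)}$ for all measurable $A$. It is bimeasurable because $\varphi$ is bijective on idempotents. Applying $\varphi$ to $h1_{\{f(y)\}}=h(f(y))1_{\{f(y)\}}$ gives
$$\varphi(h)(y)=\sigma_y\big(h(f(y))\big),$$
where $\sigma_y(z)=\varphi(z1)(y)$ is a unital ring endomorphism of $\mathbb C$.

Since $F$ is faithful, $F(1_{\{f(y)\}}1_U)\ne0$, so $F(U)_y\ne0$. By Corollary 2, the map $z\mapsto F(z1_U)_y=\sigma_y(z)1$ is continuous. Hence $\sigma_y$ is the identity or complex conjugation. The second case occurs on the measurable set $B=\{y:\varphi(i1)(y)=-i\}$.

The equivalence $J_Bf^*$ induces the same $\varphi$. Composing $F$ with a quasi-inverse of it, we reduce to the case where $Y=X$ and $\varphi$ is the identity. We must then show $F\cong\mathrm{Id}$.

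Now $F$ is linear. Put $V=F(\mathbf 1)$. Since $F$ is fully faithful, $h\mapsto h1_V$ is a bijection $\mathcal B(X)\to\operatorname{End}(V)$. Injectivity shows that no fibre of $V$ is zero. Any operator on a single fibre, extended by zero, is an arrow. So surjectivity shows that every fibre is one-dimensional, and $V\cong\mathbf 1$.

Proposition 5, with $n=1$ and $L=F$, gives an isomorphism $\Theta:U\cong\ell^2\otimes V\to F(U)$. The entries of $\Theta^{-1}F(a)\Theta$ are $F(a_{ij})=a_{ij}$, so $\Theta^{-1}F(a)\Theta=a$. Lemma 1 gives $F\cong\mathrm{Id}$.

Finally, isomorphic equivalences induce the same $\varphi$, and $\varphi$ determines $f$ and $B$. ∎

### Proof of Theorem D(2)

The operator $\rho(1)$ is idempotent, and $\rho(a)=\rho(1)\rho(a)\rho(1)$. After splitting off its kernel, we may assume that $\rho$ is unital. By Lemma 1 it extends to a functor, and Theorem A applies with $X$ and $Y$ single points.

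For a $(p,q)$-kernel, $V_{K,\mu}$ is then just a separable unitary representation of $S_p\times S_q$. It decomposes as $\bigoplus[\lambda]\otimes[\nu]\otimes N_{\lambda,\nu}$, and (7) gives the stated form. Uniqueness of the dimensions follows from Lemma 1 and part 2 of Theorem A. ∎

## 8. Sharpness

**The degree bound is attained** by the fibrewise tensor power $H\mapsto H^{\otimes d}$.

**Infinite-dimensional fibres are needed in the source.** On finite-dimensional Hilbert spaces, applying a discontinuous automorphism of $\mathbb C$ to matrix entries gives a discontinuous autoequivalence. The full exterior algebra gives a functor of unbounded degree.

**Separable fibres are needed in the target.** A faithful representation of the Calkin algebra gives a nonzero linear representation of $B(\ell^2)$ that vanishes on finite-rank operators. It does not have the form in Theorem D(2).

**Countable generation suffices in Theorem B but not in Theorem A.** We adapt the classical example of a bimeasure that does not extend to a measure. Choose $S\subset[0,1]$ such that $S$ and $S^c$ both have outer measure $1$. Let $X=[0,1]$, with the σ-algebra generated by the Borel sets and $S$. Lebesgue measure has extensions $\lambda_1,\lambda_2$ to $X$, concentrated on $S$ and $S^c$ respectively, and $L^\infty(X,\lambda_k)=L^\infty[0,1]$. They give unital *-homomorphisms $\alpha_k:M_X\to L^\infty([0,1],B(\ell^2))$.

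Let $\rho(a)$ act on $L^2([0,1],\ell^2\otimes\ell^2)$ by $\alpha_1(a)(t)\otimes\alpha_2(a)(t)$. By Lemma 1, this defines a nonzero functor of type $(2,0)$ with $Y$ a point. Its eigenspace (8) is
$$L^2[0,1]\otimes\operatorname{span}(e_1\otimes e_2,\ e_2\otimes e_1).$$
The operator $\rho(\operatorname{diag}(1_A,1_B))$ vanishes on this space when $A$ and $B$ are disjoint Borel sets, when $A=B=S$, and when $A=B=S^c$. Countably many such rectangles $A\times B$ cover $X^2$. If the functor had a kernel, (9) would give $E(X^2)=0$, and the functor would be zero.
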